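\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Real amplifiers and high moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that, for large real $k$, the $2k$-th moment of the Riemann zeta function exceeds the Conrey--Ghosh bound $c_kT(\log T)^{k^2}$ by a factor of at least $(2e^\gamma)^{k^2-o(k^2)}$. The best factor previously available as $k\to\infty$ was $2+o(1)$, for integer $k$. We also show that $2e^\gamma$ is the exact limit of what can be deduced from an Euler product and orthogonality relations of length $T$.
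\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Much of the work on the value distribution of the Riemann zeta function concerns the moments
$$M_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt .$$
The conjecture of Keating and Snaith \cite{KS} is that
\begin{equation}\label{KS}
M_k(T)\sim g_kc_kT(\log T)^{k^2},\qquad c_k=\frac{a_k}{\Gamma(k^2+1)},\qquad g_k=\frac{\Gamma(k^2+1)G(k+1)^2}{G(2k+1)},
\end{equation}
where $G$ is the Barnes function and
$$a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\ge0}\frac{d_k(p^m)^2}{p^m}.$$
Here $c_k$ is the contribution of the diagonal terms $d_k(n)^2/n$ with $n\le T$. One has $g_3=42$, and $\log g_k\sim k^2\log k$ as $k\to\infty$.

For positive $k$, \eqref{KS} has been proved only when $k=1$ or $2$. Lower bounds of the right order in $T$ hold for every real $k>0$, by work of Radziwi\l\l\ and Soundararajan \cite{RaS} and of Heap and Soundararajan \cite{HS}. Harper \cite{Ha} proved the matching upper bounds on the Riemann Hypothesis. To discuss the constants, put
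$$\underline g_k=\liminf_{T\to\infty}\frac{M_k(T)}{c_kT(\log T)^{k^2}}.$$
Conrey and Ghosh \cite{CG} showed that $\underline g_k\ge1$ on the Riemann Hypothesis, which is not needed for integer $k$. Soundararajan \cite{S95} obtained $\underline g_k\ge2$ for integers $k\ge3$. Durkan and Page \cite{DP} proved $\underline g_3\ge34.4$, and a series of further improvements has led to Wang's bound $\underline g_3>41.8$ \cite{Wa}.

High moments have seen no comparable progress. Durkan and Page obtain $\underline g_7>597$, $\underline g_9>12.5$ and $\underline g_{11}>2.001$, and their bounds tend to $2$ as $k$ grows. For general real $k\ge1$ the known unconditional bound is $\underline g_k\ge e^{-Ck^2}$ with an unspecified $C$, due to Heap and Soundararajan \cite{HS} and reproved by Arguin and Creighton \cite{AC}. We show that $\underline g_k$ grows at least exponentially in $k^2$.

\subsection{Setup and main results}
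Throughout, $\gamma$ is Euler's constant and $k$ is a fixed real number exceeding a sufficiently large absolute constant. Implied constants are absolute unless a dependence is indicated.

\begin{thm}\label{thm:main}
Fix $0<\theta\le1$ and let $H=T^\theta$. For all sufficiently large $T$,
$$\int_T^{T+H}|\zeta(\tfrac12+it)|^{2k}\,dt\ge(2e^\gamma)^{k^2}e^{-O(k^{3/2}\log k)}c_kH(\log H)^{k^2}.$$
In particular $\underline g_k\ge(2e^\gamma)^{k^2}e^{-O(k^{3/2}\log k)}$.
\end{thm}

Since $2e^\gamma=3.562\ldots$, this gives $\underline g_k\ge3.56^{k^2}$ for all large real $k$, in place of the constant $2+o(1)$ in \cite{S95,DP}. The gain carries over to joint moments with real exponents.

\begin{cor}\label{cor:joint}
For real $0\le h\le k$ and all sufficiently large $T$,
$$\int_T^{2T}|\zeta(\tfrac12+it)|^{2k-2h}|\zeta'(\tfrac12+it)|^{2h}\,dt\ge(2e^\gamma)^{k^2}e^{-O(k^{3/2}\log k)}c_kT(\log T)^{k^2+2h}.$$
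\end{cor}

For integers $h$ and $k$, the constant given by the general joint moment bound of \cite{DP} is at most $(2/k)^{2h}c_k$.

Our second result explains the number $2e^\gamma$. Let $\T_X$ be the product of unit circles indexed by the primes $p\le X$. We regard $f\in\T_X$ as a completely multiplicative function on the $X$-smooth integers, and put
$$\zeta_X(f)=\prod_{p\le X}\Big(1-\frac{f(p)}{\sqrt p}\Big)^{-1}.$$
Call a probability measure $\nu$ on $\T_X$ \emph{orthogonal} if, for $X$-smooth $a$ and $b$,
\begin{equation}\label{orth}
\int f(a)\overline{f(b)}\,d\nu=0\qquad\text{whenever }a\ne b\text{ and }\min(a,b)\le X .
\end{equation}
Up to negligible errors, a smooth average over $t\in[T,2T]$ gives these relations for $f(n)=n^{-it}$ and $X=T^{1-\varepsilon}$. They are the input to the diagonal method for lower bounds, as in \cite{CG,RuS}. The most that they imply about the Euler product is measured by
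$$m_k(X)=\inf_{\nu\text{ orthogonal}}\int|\zeta_X|^{2k}\,d\nu .$$

\begin{thm}\label{thm:sharp}
For all sufficiently large $X$,
$$m_k(X)=(2e^\gamma)^{k^2}e^{O(k^{3/2}\log k)}c_k(\log X)^{k^2}.$$
\end{thm}

Theorem \ref{thm:main} falls short of the growth $\log g_k\sim k^2\log k$ predicted by \eqref{KS}. By Theorem \ref{thm:sharp}, neither that growth nor any base larger than $2e^\gamma$ follows from the Euler product and \eqref{orth} alone. Theorem \ref{thm:sharp} makes no claim about arguments that use further properties of $\zeta$. We have not computed how large $k$ must be, so our results do not replace the numerical bounds of \cite{DP} for $k\le11$.

\subsection{Real amplifiers}
This subsection is motivation and is not used in the proofs. The primes in $(X^\beta,X^{\beta e^v}]$ contribute about $\sqrt v\,Z$ to $\log\zeta_X$, where $Z$ is close to a standard complex Gaussian. Suppose that a weight moves the mean of each such $Z$ to $k\sqrt v\,\omega(\beta)$. H\"older's inequality then gains the factor
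\begin{equation}\label{heur}
\exp\Big(k^2\int(2\omega-\omega^2)\frac{d\beta}{\beta}\Big).
\end{equation}
The usual weights have the form $|A|^2$, with $A$ a Dirichlet polynomial. To move the mean of $Z$ to $x$, such an $A$ needs degree about $x^2$ in $Z$, so the restriction on the length reads $k^2\int\omega^2\,d\beta\le1$. Maximising \eqref{heur} under this constraint gives $\omega(\beta)=(1+k^2\beta)^{-1}$, and already improves on Conrey and Ghosh by $e^{\gamma k^2}$.

We use instead the weight $R^2$, where $R$ is a real-valued polynomial in $Z$ and $\overline Z$ obtained by truncating a Hermite expansion. This moves the mean to $x$ with degree only $x^2/2$ in each of $Z$ and $\overline Z$. The available length is in effect doubled, which gives a further factor $2^{k^2}$.

Several ingredients come from earlier work. The use of H\"older's inequality goes back to Rudnick and Soundararajan \cite{RuS}, and our treatment of the small primes is that of Heap and Soundararajan \cite{HS}. The optimisation of $\omega$ is in the spirit of the resonance method \cite{S08}. Polynomials in the real parts of prime sums are used as weights in \cite{AC}, and extremal orthogonal polynomials underlie Tiet\"av\"ainen's bound in coding theory \cite{Tie}. Duality, and the concentration of weighted polynomials on a finite range, are established tools for showing the limits of bounded independence; see Bun and Steinke \cite{BS} and Bazzi \cite{Ba}.

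\subsection{The amplified moment}
Write $\E$ for expectation, taken on $\T_X$ with respect to Haar measure, and put
$$r=\frac1{2k-1},\qquad q=1+r=\frac{2k}{2k-1}.$$
A trigonometric polynomial has \emph{length at most $Y$} if it is a linear combination of the monomials $f(a)\overline{f(b)}$ with $a,b\le Y$. For a finite set $\cP$ of primes let $\zeta_\cP=\prod_{p\in\cP}(1-f(p)/\sqrt p)^{-1}$.

An \emph{amplifier on $\cP$} is a pair $(W,Q)$ of trigonometric polynomials in the $f(p)$, $p\in\cP$, such that $|W|^q\le Q$ everywhere and $\E Q>0$. Its length is the larger of the two lengths, and its \emph{gain} is
$$\frac{|\E(\zeta_\cP W)|^{2k}}{(\E Q)^{2k-1}}.$$
The pair $(1,1)$ has gain $1$. Amplifiers on disjoint sets of primes may be multiplied; their gains then multiply, as do the bounds for their lengths.

\begin{thm}\label{thm:amp}
For all sufficiently large $X$ there is an amplifier on the primes $p\le X$ with length at most $X$ and gain at least
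$$(2e^\gamma)^{k^2}e^{-O(k^{3/2}\log k)}c_k(\log X)^{k^2}.$$
\end{thm}

\subsection{Structure of the paper}
Section \ref{s:lemmas} contains the auxiliary estimates. The amplifier is built in Section \ref{s:small} for the small primes and in Section \ref{s:large} for the large primes, which proves Theorem \ref{thm:amp}. All the lower bounds are deduced from it in Section \ref{s:lower}. The upper bound in Theorem \ref{thm:sharp} occupies Section \ref{s:upper}.

\section{Preparatory lemmas}\label{s:lemmas}
We start with the truncated exponential $e_n(w)=\sum_{j=0}^nw^j/j!$, where $n\ge1$.

\begin{lemma}\label{l:exp}
The following hold.
\begin{enumerate}
\item If $|w|\le n/10$, then $|e_n(w)-e^w|\le e^{-n}|e^w|$.
\item If $\rho\ge\max(|w|,n/10)$, then $|e_n(w)|\le(12\rho/n)^n$.
\item Let $x\ge0$. Then $e_n(x)\ge\frac12e^x$ if $n\ge2x$, and $e_n(x)\ge\frac34e^x$ if $n\ge x+2\sqrt x$.
\end{enumerate}
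\end{lemma}

\begin{proof}
In (1) the tail is at most $10^{-n}\sum_jn^j/j!=(e/10)^n$, while $|e^w|\ge e^{-n/10}$. In (2) the sum is at most $(10\rho/n)^ne^{n/10}$. Part (3) follows from the inequalities of Markov and Chebyshev for a Poisson variable of mean $x$.
\end{proof}

Let $\xi$ be a standard complex Gaussian, so that $\E e^{s\xi+t\bar\xi}=e^{st}$. The complex Hermite polynomials \cite{Ito} are defined by
\begin{equation}\label{gen}
K_{s,t}(z)=e^{sz+t\bar z-st}=\sum_{a,b\ge0}H_{a,b}(z)\frac{s^at^b}{a!\,b!}.
\end{equation}
Then $\overline{H_{a,b}}=H_{b,a}$, and $H_{a,b}$ is $z^a\bar z^b$ plus a combination of the $z^{a-j}\bar z^{b-j}$ with $j\ge1$. A direct computation gives
\begin{equation}\label{triple}
\E\big(e^{w\xi}K_{s,t}(\xi)K_{s',t'}(\xi)\big)=e^{(w+s)t'}e^{(w+s')t}.
\end{equation}
The case $w=0$ shows that the functions $h_{a,b}=H_{a,b}/\sqrt{a!\,b!}$ are orthonormal for Gaussian measure. They span the polynomials, and so form an orthonormal basis.

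\begin{lemma}\label{l:herm}
Let $F$ be a polynomial of degree at most $n\ge1$ in each of $z$ and $\bar z$, with $\E|F(\xi)|^2=1$.
\begin{enumerate}
\item For all $z$ we have $|F(z)|^2\le e(n+1)e^{|z|^2}$.
\item If $|z|^2\ge2n$, then $|F(z)|^2\le\frac43(e|z|^2/n)^{2n}$.
\item For integers $j\ge0$ we have $\E\big(|\xi|^{2j}|F(\xi)|^2\big)\le(4n+4j)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mehler's formula in two real dimensions, evaluated on the diagonal, states that
$$\sum_{a,b\ge0}\rho^{a+b}|h_{a,b}(z)|^2=\frac1{1-\rho^2}\exp\Big(\frac{2\rho|z|^2}{1+\rho}\Big)\qquad(0<\rho<1).$$
By Cauchy--Schwarz, $|F(z)|^2$ is at most $\rho^{-2n}$ times this quantity. Take $\rho^2=n/(n+1)$ for (1) and $\rho=n/|z|^2$ for (2).

Differentiating \eqref{gen} in $s$ gives $zh_{a,b}=\sqrt{a+1}\,h_{a+1,b}+\sqrt b\,h_{a,b-1}$. So on the span of the $h_{a,b}$ with $a<n+j$ and $b\le n$, multiplication by $z$ has norm at most $2\sqrt{n+j}$. Applying this $j$ times proves (3).
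\end{proof}

The next lemma passes from Gaussians to sums over large primes.

\begin{lemma}\label{l:clt}
Fix $0<\alpha<\beta\le1$, and put
$$v=\log\frac\beta\alpha,\qquad\cP=\{p:X^\alpha<p\le X^\beta\},\qquad Z=\sum_{p\in\cP}\frac{f(p)}{\sqrt{vp}}.$$
As $X\to\infty$ the following hold.
\begin{enumerate}
\item $Z$ tends to $\xi$ in distribution, and $\E e^{A|Z|}$ is bounded for each fixed $A$.
\item $\zeta_\cP=e^{\sqrt vZ+\Delta}$ with $|\Delta|\le v+o(1)$ uniformly. For each fixed polynomial $F$ in $z,\bar z$,
$$\E F(Z)\to\E F(\xi),\qquad\E\big(\zeta_\cP F(Z)\big)\to\E\big(e^{\sqrt v\xi}F(\xi)\big).$$
\item For fixed $a,b$, the function $H_{a,b}(Z)$ is within $o(1)$ in $L^2$ of the span of the $f(m)\overline{f(n)}$, where $m$ and $n$ are coprime products of exactly $a$ and $b$ primes of $\cP$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_p=f(p)/\sqrt{vp}$, so that $\sum|x_p|^2\to1$ by Mertens' theorem. For fixed complex $s,t$ we have
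$$\E e^{sZ+t\overline Z}=\prod_{p\in\cP}\Big(1+\frac{st}{vp}+O_{s,t,v}(p^{-2})\Big)\to e^{st},$$
which gives (1). In (2) we have $\Delta=\sum_p\sum_{j\ge2}f(p)^j/(jp^{j/2})$. Hence $|\Delta|\le\sum_p1/p$ and $\E|\Delta|^2\to0$, and the limits follow from (1) and Cauchy--Schwarz.

For (3), uniformly on $|s|=|t|=1$,
$$\prod_{p\in\cP}(1+sx_p+t\bar x_p)=K_{s,t}(Z)\exp\Big(-\frac{s^2}2\sum x_p^2-\frac{t^2}2\sum\bar x_p^2+o(1)\Big).$$
The sum $\sum x_p^2$ is bounded and tends to $0$ in $L^2$, hence also in $L^4$. By (1), the product therefore differs from $K_{s,t}(Z)$ by $o(1)$ in $L^2$. Now extract the coefficient of $s^at^b$ by Cauchy's formula.
\end{proof}

The last two lemmas are needed only in Section \ref{s:upper}. Let $\phi_n(u)=e^{-u}L_n(2u)$, where $L_n$ is the Laguerre polynomial of degree $n$.

\begin{lemma}\label{l:lag}
We have $\int_0^\infty\phi_m\phi_n\,du=\frac12\delta_{mn}$. For $u\ge0$ and $\sigma>0$,
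$$|\phi_n(u)|\le1,\qquad|\phi_n(u)|\le\frac{\exp(2\sigma n-u\tanh\sigma)}{\tanh\sigma}.$$
\end{lemma}

\begin{proof}
The orthogonality, the first bound and the generating function
$$\sum_{n\ge0}\phi_n(u)s^n=\frac1{1-s}\exp\Big(-u\,\frac{1+s}{1-s}\Big)$$
are classical \cite[\S5.1 and \S7.21]{Sz}. On the circle $|s|=e^{-2\sigma}$, both $|1-s|$ and $\Re\frac{1+s}{1-s}$ are at least $\tanh\sigma$. Cauchy's estimate gives the second bound.
\end{proof}

\begin{lemma}\label{l:hyp}
Let $\Psi$ be a linear combination of monomials $f(a)\overline{f(b)}$ in which $ab$ has at most $N$ prime factors, counted with multiplicity. Then $\|\Psi\|_2\le3^N\|\Psi\|_1$.
\end{lemma}

\begin{proof}
Weissler \cite{We} proved that multiplying the $n$-th Fourier coefficient by $3^{-|n|/2}$ is a contraction from $L^2$ to $L^4$ on the circle. By Minkowski's inequality the product operator is a contraction on any finite product of circles. Hence $\|\Psi\|_4\le3^{N/2}\|\Psi\|_2$. Combine this with $\|\Psi\|_2\le\|\Psi\|_1^{1/3}\|\Psi\|_4^{2/3}$.
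\end{proof}

\section{Amplifying the small primes}\label{s:small}
By Mertens' theorem,
\begin{equation}\label{mertens}
\E|\zeta_y|^{2k}=\prod_{p\le y}\sum_{m\ge0}\frac{d_k(p^m)^2}{p^m}\sim a_k(e^\gamma\log y)^{k^2}\qquad(y\to\infty).
\end{equation}
We adapt the construction of \cite{HS} so as to recover this, arithmetic factor included, up to an absolute constant.

\begin{prop}\label{p:small}
If $y$ is large in terms of $k$, there is an amplifier on the primes $p\le y$ with length at most $y^{20000k^2}$ and gain at least $\frac14\E|\zeta_y|^{2k}$.
\end{prop}

\begin{proof}
Let $y_*$ be a large constant depending only on $k$. The continuous function $w=|\zeta_{y_*}|^{2k}/\zeta_{y_*}$ satisfies $\zeta_{y_*}w=|w|^q=|\zeta_{y_*}|^{2k}$. Approximate $w$ uniformly by a trigonometric polynomial $W$, and then approximate $|W|^q$ uniformly from above by a trigonometric polynomial $Q$. This gives an amplifier on the primes $p\le y_*$ with length $O_k(1)$ and gain at least $\frac12\E|\zeta_{y_*}|^{2k}$.

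For $j\ge0$ put $y_j=y^{e^{-j}}$, and let $\cP$ be the set of primes $p>y_*$ in $(y_{j+1},y_j]$. We treat each of the finitely many non-empty sets $\cP$ separately. Put
$$P=\sum_{p\in\cP}\frac{f(p)}{\sqrt p},\qquad V=\sum_{p\in\cP}\frac1p,\qquad U=(k-1)P+k\overline P,\qquad\ell=\ell_j=\lceil10^4k^2\rceil+j .$$
We have $V\le2$ since $y_*$ is large, and $\E|P|^{2m}\le m!\,V^m$ by the multinomial theorem. Define
$$W=e_\ell(U),\qquad Q=(1+10e^{-\ell})|e_\ell(kP)|^2+\Big(\frac{24k|P|}\ell\Big)^{2\ell}.$$
Both have length at most $y_j^\ell$.

We check that $|W|^q\le Q$. Note that $|U|\le2k|P|$ and $|e^U|^q=|e^{kP}|^2$. If $2k|P|\le\ell/10$, two applications of Lemma \ref{l:exp}(1) bound $|W|^q$ by the first term of $Q$. Otherwise $24k|P|/\ell>1$, and Lemma \ref{l:exp}(2) bounds $|W|^q$ by the second term, since $q\le2$.

The powers of $P$ are orthogonal, so
\begin{equation}\label{smallQ}
\E Q\le(1+10e^{-\ell})e^{k^2V}+(1152k^2/\ell)^\ell\le(1+11e^{-\ell})e^{k^2V}.
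\end{equation}
For each $p$, the corresponding factor of $\zeta_\cP e^U$ is a power series in $f(p)/\sqrt p$ times a power series in $\overline{f(p)}/\sqrt p$. Both series have non-negative coefficients and begin $1+kx$. Therefore $\E(\zeta_\cP e^U)\ge\prod_{p\in\cP}(1+k^2/p)$. Moreover $\|\zeta_\cP\|_2\le e^2$, and
$$\|e^U-W\|_2\le\sum_{m>\ell}\frac{(2k)^m(2^mm!)^{1/2}}{m!}\le\sum_{m>\ell}\Big(\frac{8ek^2}m\Big)^{m/2}\le e^{-3\ell}.$$
It follows that $|\E(\zeta_\cP W)|\ge(1-e^{-\ell})\prod_{p\in\cP}(1+k^2/p)$. With \eqref{smallQ}, this shows that the gain is at least
$$e^{-O(ke^{-\ell})}\prod_{p\in\cP}\Big(1+\frac{k^2}p\Big)^{2k}e^{-(2k-1)k^2/p}=e^{-O(ke^{-\ell})}\,\E|\zeta_\cP|^{2k}\prod_{p\in\cP}\big(1+O_k(p^{-2})\big).$$

Now multiply all these amplifiers. If $k$ and then $y_*$ are large enough, the total gain is at least $\frac14\E|\zeta_y|^{2k}$. The length is as claimed because $\sum_j\ell_je^{-j}\le16000k^2$.
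\end{proof}

\section{Amplifying the large primes}\label{s:large}

\subsection{A single block}

\begin{prop}\label{p:block}
Keep the notation of Lemma \ref{l:clt}, with $v\le1$. Fix $0<\lambda\le k$ and put
$$n=\lfloor(\lambda+2)^2\rfloor,\qquad m=100\lceil rn\rceil .$$
For all sufficiently large $X$ there is an amplifier on $\cP$ with length at most $X^{\beta(2n+m)}$ and gain at least
$$\exp\big(4k\lambda\sqrt v-4\lambda^2-O(k)\big).$$
\end{prop}

\begin{proof}
Define
$$R(z)=\frac1{e_n(\lambda^2)}\sum_{0\le a,b\le n}\frac{\lambda^{a+b}}{a!\,b!}H_{a,b}(z).$$
This is real-valued, has degree at most $n$ in each of $z$ and $\bar z$, and satisfies $\E R(\xi)^2=1$. We take
$$W=R(Z)^2,\qquad Q=4R(Z)^2e_m(r|Z|^2).$$
These have degree at most $2n+m$ in each of $Z$ and $\overline Z$, which gives the bound for the length.

Since $q=1+r$, the inequality $|W|^q\le Q$ follows from
\begin{equation}\label{major}
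|R(z)|^{2r}\le4e_m(x),\qquad x=r|z|^2 .
\end{equation}
To prove this, suppose first that $x\le m/2$. As $n\le(k+2)^2$ and $k$ is large, we have $(e(n+1))^r\le2$. Lemma \ref{l:herm}(1) and Lemma \ref{l:exp}(3) then give $|R(z)|^{2r}\le2e^x\le4e_m(x)$.

Suppose next that $x>m/2=50J$, where $J=\lceil rn\rceil$. Then $|z|^2>50n$, so Lemma \ref{l:herm}(2) applies. The function $\kappa\mapsto(ex/\kappa)^{2\kappa}$ increases on $(0,x]$, and $x\ge16eJ$. Hence
$$|R(z)|^{2r}\le2\Big(\frac{ex}{rn}\Big)^{2rn}\le2\Big(\frac{ex}J\Big)^{2J}\le2\Big(\frac x{4J}\Big)^{4J}\le2\,\frac{x^{4J}}{(4J)!}\le2e_m(x).$$
This proves \eqref{major}.

By Lemma \ref{l:clt}(2) and Lemma \ref{l:herm}(3),
\begin{equation}\label{den}
\lim_{X\to\infty}\E Q=4\sum_{j\le m}\frac{r^j}{j!}\E\big(|\xi|^{2j}R(\xi)^2\big)\le4e^{4r(n+m)}.
\end{equation}
For the numerator, take $w=\sqrt v$ in \eqref{triple}, keep the terms of degree at most $n$ in each of $s,t,s',t'$, and set all four variables equal to $\lambda$. In the series for $e^{(w+s)t'}$ the degree in $s$ never exceeds the degree in $t'$. This factor therefore becomes $e_n(\lambda^2+w\lambda)$, and so does the other one. Thus
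\begin{equation}\label{num}
\lim_{X\to\infty}\E(\zeta_\cP W)=\E\big(e^{\sqrt v\xi}R(\xi)^2\big)=\Big(\frac{e_n(\lambda^2+\lambda\sqrt v)}{e_n(\lambda^2)}\Big)^2\ge\frac9{16}e^{2\lambda\sqrt v}.
\end{equation}
The last step is Lemma \ref{l:exp}(3), which applies because $x=\lambda^2+\lambda\sqrt v$ satisfies $x+2\sqrt x\le\lambda^2+3\lambda+1\le n$.

Since $r(2k-1)=1$, \eqref{den} and \eqref{num} show that for large $X$ the gain is at least
$$8^{-2k}\exp\big(4k\lambda\sqrt v-4n-4m\big).$$
Finally, $n\le\lambda^2+O(k)$ and $m=O(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:amp}}
For the rest of the paper put
\begin{equation}\label{blocks}
d=\big\lceil\tfrac32\sqrt k\log k\big\rceil,\qquad v=\frac{3\log k}{2d},\qquad\beta_i=k^{-3}e^{iv}\quad(0\le i\le2d).
\end{equation}
Then $\frac12k^{-1/2}\le v\le k^{-1/2}$, $\beta_d=k^{-3/2}$ and $\beta_{2d}=1$. Let $y=X^{\beta_0}$. For $1\le i\le2d$, let $\cP_i$ be the set of primes in $(X^{\beta_{i-1}},X^{\beta_i}]$ and let $Z_i$ be the corresponding sum in Lemma \ref{l:clt}. By \eqref{mertens} and Stirling's formula, for large $X$,
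\begin{equation}\label{norm}
(2ek)^{k^2}\E|\zeta_y|^{2k}\asymp a_k\Big(\frac{2e^{1+\gamma}\log X}{k^2}\Big)^{k^2}\asymp k\,(2e^\gamma)^{k^2}c_k(\log X)^{k^2}.
\end{equation}

On the primes $p\le y$ use Proposition \ref{p:small}. On $\cP_i$ with $1\le i\le d$ use Proposition \ref{p:block} with
$$\lambda_i=\frac{k\sqrt v}{2(1+\mu\beta_i)},\qquad\mu=\tfrac12k^2e^{2v},$$
and write $n_i,m_i$ for the resulting degrees. On the remaining primes use $(1,1)$. We show that the product of these amplifiers has the required length and gain.

Its length is at most $X^L$, where
$$L=20000k^2\beta_0+\sum_{i=1}^d\beta_i(2n_i+m_i)\le\big(1+O(k^{-1})\big)\sum_{i=1}^d2\beta_i\lambda_i^2+O\Big(k^{-1}+\sum_{i=1}^d\beta_i(\lambda_i+1)\Big).$$
We have $\beta_i\lambda_i\ll k^{-5/4}$ and $\beta_i\le k^{-3/2}$, so the last error term is $O(k^{-3/4}\log k)$. Since $v\beta_i\le e^v(\beta_i-\beta_{i-1})$,
$$\sum_{i=1}^d2\beta_i\lambda_i^2=\frac{k^2}2\sum_{i=1}^d\frac{v\beta_i}{(1+\mu\beta_i)^2}\le\frac{k^2e^v}2\int_0^\infty\frac{d\beta}{(1+\mu\beta)^2}=e^{-v}.$$
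Hence $L\le e^{-v}+O(k^{-3/4}\log k)<1$.

The blocks $\cP_1,\dots,\cP_d$ have total gain at least
$$\exp\Big(k^2\sum_{i=1}^dv\,\varphi(\mu\beta_i)-O(kd)\Big),\qquad\varphi(x)=\frac2{1+x}-\frac1{(1+x)^2}.$$
The function $\varphi$ decreases from $1$ to $0$ on $[0,\infty)$. Since $\mu\beta_0=e^{2v}/(2k)$ and $\mu\beta_d\asymp\sqrt k$,
\begin{align*}
\sum_{i=1}^dv\,\varphi(\mu\beta_i)\ge\int_{\mu\beta_0}^{\mu\beta_d}\varphi(x)\frac{dx}x-v
&=\Big[\log\frac x{1+x}-\frac1{1+x}\Big]_{\mu\beta_0}^{\mu\beta_d}-v\\
&=1+\log(2k)+O(k^{-1/2}).
\end{align*}
The gain of the whole amplifier is therefore at least $(2ek)^{k^2}e^{-O(k^{3/2}\log k)}\E|\zeta_y|^{2k}$. The theorem follows from \eqref{norm}.\qed

\section{Deduction of the lower bounds}\label{s:lower}
Let $(W,Q)$ be the amplifier of Theorem \ref{thm:amp}. Replacing it by $(cW,c^qQ)$ with $c>0$ does not change the gain, so we may assume that $\E Q=1$. The gain is then $|\E(\zeta_XW)|^{2k}$. All Fourier coefficients of $W$ and $Q$ have modulus at most $1$, because $Q\ge0$ and $\E|W|\le(\E Q)^{1/q}$.

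\subsection{Proof of Theorem \ref{thm:main}}
Take $X=H^{1-1/k}$, and regard $W$ and $Q$ as functions of $t$ by setting $f(p)=p^{-it}$. Fix a smooth function $\Phi$ supported in $[0,1]$, with $0\le\Phi\le2$ and $\int\Phi=1$. Write
$$\langle F\rangle=\frac1H\int F(t)\,\Phi\Big(\frac{t-T}H\Big)\,dt .$$
If $a\ne b$ are positive integers with $b\le X$, then $|\log(a/b)|\ge1/(2X)$. Since $H/X=T^{\theta/k}$, repeated integration by parts gives
\begin{equation}\label{offdiag}
\langle(a/b)^{-it}\rangle\ll_{k,\theta}T^{-10}.
\end{equation}
For $T\le t\le2T$ we have \cite[Theorem 4.11]{Ti}
$$\zeta(\tfrac12+it)=S(t)+O(T^{-1/2}),\qquad S(t)=\sum_{n\le T}n^{-1/2-it}.$$
The product $SW$ is a sum of at most $T^3$ terms $(na/b)^{-it}$ with $b\le X$ and coefficients of modulus at most $1$. The terms with $na=b$ have $n\le X$, and their sum is exactly $\E(\zeta_XW)$. So \eqref{offdiag} gives
$$\langle SW\rangle=\E(\zeta_XW)+o(1),\qquad\text{and likewise}\qquad\langle Q\rangle=1+o(1).$$
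By H\"older's inequality,
$$|\langle SW\rangle|\le\langle|S|^{2k}\rangle^{1/2k}\langle|W|^q\rangle^{1/q}\le\langle|S|^{2k}\rangle^{1/2k}\langle Q\rangle^{1/q}.$$
Minkowski's inequality lets us replace $S$ by $\zeta$. As $|\E(\zeta_XW)|\to\infty$, we obtain
$$\frac2H\int_T^{T+H}|\zeta(\tfrac12+it)|^{2k}\,dt\ge(1+o(1))|\E(\zeta_XW)|^{2k}.$$
Since $(\log X)^{k^2}=e^{-O(k)}(\log H)^{k^2}$, the first assertion follows from Theorem \ref{thm:amp}. For the second, apply the first to the interval $[T/2,T]$.\qed

\subsection{Proof of Corollary \ref{cor:joint}}
Away from the zeros, the functional equation and Stirling's formula give
$$\Re\frac{\zeta'}\zeta(\tfrac12+it)=-\frac12\log\frac t{2\pi}+O(t^{-1}).$$
Hence $|\zeta'(\frac12+it)|\ge\frac13(\log T)|\zeta(\frac12+it)|$ on $[T,2T]$ for large $T$. Apply Theorem \ref{thm:main} with $\theta=1$; the factor $3^{-2h}\ge9^{-k}$ is absorbed by the error term.\qed

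\subsection{The lower bound in Theorem \ref{thm:sharp}}
Both $Q$ and $\zeta_XW$ are absolutely convergent sums of multiples of monomials $f(a)\overline{f(b)}$ with $b\le X$. For orthogonal $\nu$ we therefore have $\int Q\,d\nu=1$ and $\int\zeta_XW\,d\nu=\E(\zeta_XW)$. H\"older's inequality gives $\int|\zeta_X|^{2k}d\nu\ge|\E(\zeta_XW)|^{2k}$, as required.\qed

\section{Proof of the upper bound in Theorem \ref{thm:sharp}}\label{s:upper}
We keep the notation \eqref{blocks}. Sums and products over $i$ now run over $1\le i\le2d$. Let
$$\cN=\Big\{(n_1,\dots,n_{2d})\in\mathbb Z_{\ge0}^{2d}:\ \sum_i\beta_{i-1}n_i\le1\Big\}.$$
This set is closed under decreasing any coordinate, and $|\cN|\le(k^3+1)^{2d}$. We shall use that $k^{O(d)}=\exp(O(\sqrt k\log^2k))$.

\subsection{An extremal problem for polynomials}

\begin{prop}\label{p:poly}
Let $\psi(u_1,\dots,u_{2d})$ be a real polynomial whose exponent vectors lie in $\cN$. Suppose that $\psi(u)\le\exp\big(2k\sum_i\sqrt{vu_i}\big)$ on $[0,\infty)^{2d}$. Then
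$$\int_{[0,\infty)^{2d}}\psi(u)e^{-\sum u_i}\,du\le(2ek)^{k^2}e^{O(k^{3/2}\log k)}.$$
\end{prop}

\begin{proof}
Put $F(u)=\psi(u)e^{-\sum u_i}$ and $I=\int|F|$. We may assume that $\int F>0$. By Lemma \ref{l:lag},
$$F(u)=\sum_{n\in\cN}b_n\prod_i\phi_{n_i}(u_i),\qquad|b_n|\le4^dI .$$
Let $\tau=k^{3/2}$, $\sigma_i=\tau\beta_{i-1}$ and $t_i=\tanh\sigma_i$, so that $t_i\ge k^{-2}$. Write $s(u)=\sum_it_iu_i$. For $n\in\cN$ we have $\sum_i\sigma_in_i\le\tau$, so the second bound in Lemma \ref{l:lag} gives
$$|F(u)|\le k^{O(d)}I\,e^{2\tau-s(u)}.$$

Let $\mathcal D=\{u\in[0,\infty)^{2d}:s(u)\le2\tau+k\}$, a set of volume at most $k^{O(d)}$. Outside $\mathcal D$ we have $2\tau-s(u)\le-k/2-s(u)/k$. Hence
$$\int_{u\notin\mathcal D}|F|\le k^{O(d)}I\,e^{-k/2}\prod_i\frac k{t_i}\le\frac I4 .$$
The positive part $F^+$ has integral at least $I/2$, and therefore
\begin{equation}\label{conc}
\int F\le I\le4\int_{\mathcal D}F^+\le k^{O(d)}\max_{u\in\mathcal D}\exp\Big(\sum_i\big(2k\sqrt{vu_i}-u_i\big)\Big).
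\end{equation}

Put $\Lambda=\frac12\sqrt k$. For $u\in\mathcal D$, completing the square in each variable gives
\begin{align*}
\sum_i\big(2k\sqrt{vu_i}-u_i\big)&\le\Lambda(2\tau+k)+\sum_i\big(2k\sqrt{vu_i}-(1+\Lambda t_i)u_i\big)\\
&\le k^2+\tfrac12k^{3/2}+k^2\sum_i\frac v{1+\Lambda t_i}.
\end{align*}
From $\tanh\sigma\ge\sigma/(1+\sigma)$ we get $(1+\Lambda t_i)^{-1}\le(1+\Lambda\sigma_i)^{-1}+\Lambda^{-1}$. Also $\Lambda\sigma_i=e^{(i-1)v}/(2k)$ and $2dv=3\log k$. Thus
$$\sum_i\frac v{1+\Lambda t_i}\le v+\int_{1/(2k)}^\infty\frac{dx}{x(1+x)}+\frac{3\log k}\Lambda=\log(2k)+O(k^{-1/2}\log k).$$
Inserting these estimates in \eqref{conc} completes the proof.
\end{proof}

\subsection{Duality}
Let $\mathcal A$ be the space of real-valued linear combinations of the monomials $f(a)\overline{f(b)}$ with $\min(a,b)\le X$. We claim that
\begin{equation}\label{dual}
m_k(X)\le\sup\{\E\Psi:\ \Psi\in\mathcal A,\ \Psi\le|\zeta_X|^{2k}\}.
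\end{equation}
For real continuous $F$ on $\T_X$ put $N(F)=\inf\{\E\Psi:\Psi\in\mathcal A,\ \Psi\ge F\}$. This functional is finite and sublinear, equals $\E$ on $\mathcal A$, and is non-positive when $F\le0$. By the Hahn--Banach theorem there is a linear functional dominated by $N$ which agrees with $N$ at $-|\zeta_X|^{2k}$. It is positive and equals $\E$ on $\mathcal A$, so it is integration against an orthogonal measure. Its value at $|\zeta_X|^{2k}$ is $-N(-|\zeta_X|^{2k})$, which is the right side of \eqref{dual}.

\subsection{Passage to the limit}
Take $\Psi$ as in \eqref{dual}. Since $\Psi=0$ is allowed, we may suppose that $\E\Psi\ge0$. Average $\Psi$ over the variables $f(p)$ with $p\le y$. Next, for each $i$, average over the rotations which multiply all $f(p)$ with $p\in\cP_i$ by a common unimodular number. Finally divide by $k^{8k}\E|\zeta_y|^{2k}$, and call the result $\Psi^*$.

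By Lemma \ref{l:clt}(2), $\prod_i|\zeta_{\cP_i}|\le k^4\exp(\sqrt v\sum_i|Z_i|)$ for large $X$. This bound is invariant under the rotations, so
\begin{equation}\label{star}
\Psi^*\le\exp\Big(2k\sqrt v\sum_i|Z_i|\Big),\qquad\E\Psi=k^{8k}\,\E|\zeta_y|^{2k}\,\E\Psi^* .
\end{equation}
The averaging only deletes monomials. If $f(a)\overline{f(b)}$ survives, with $(a,b)=1$, then $ab$ has no prime factor up to $y$, and $a$ and $b$ have the same number $n_i$ of prime factors in $\cP_i$, counted with multiplicity. The condition $\min(a,b)\le X$ forces $(n_i)\in\cN$. In particular $ab$ has at most $2k^3$ prime factors.

By \eqref{star}, Lemma \ref{l:clt}(1) and $\E\Psi^*\ge0$, we have $\|\Psi^*\|_1\ll_k1$. Lemma \ref{l:hyp} then gives $\|\Psi^*\|_2\ll_k1$.

Now take any sequence $X\to\infty$, with such a $\Psi$ for each $X$. Write $\mathbf Z=(Z_i)$, and let $\boldsymbol\xi=(\xi_i)$ consist of independent copies of $\xi$. For continuous compactly supported $F$ on $\mathbb C^{2d}$, Cauchy--Schwarz and Lemma \ref{l:clt}(1) give
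$$\limsup_{X\to\infty}\big|\E\big(\Psi^*F(\mathbf Z)\big)\big|\ll_k\|F(\boldsymbol\xi)\|_2 .$$
A diagonal argument and the Riesz representation theorem provide a subsequence, and a real function $\psi^*$ that is square-integrable for Gaussian measure, such that
\begin{equation}\label{weak}
\E\big(\Psi^*F(\mathbf Z)\big)\to\E\big(\psi^*(\boldsymbol\xi)F(\boldsymbol\xi)\big)
\end{equation}
for all these $F$. The bound for $\|\Psi^*\|_2$ and the exponential moments in Lemma \ref{l:clt}(1) extend \eqref{weak} to polynomials $F$. Testing \eqref{star} against $F\ge0$ shows that $\psi^*(z)\le\exp(2k\sqrt v\sum_i|z_i|)$ almost everywhere.

Take $F(z)=\prod_iH_{j_i,l_i}(z_i)$ in \eqref{weak}. By Lemma \ref{l:clt}(3), the independence of the blocks and our description of the monomials of $\Psi^*$, the limit is zero unless $(j_i)=(l_i)\in\cN$. So $\psi^*$ is almost everywhere a linear combination of the products $\prod_iH_{n_i,n_i}(z_i)$ with $n\in\cN$. That is, $\psi^*$ is a polynomial in $u_i=|z_i|^2$ satisfying the hypotheses of Proposition \ref{p:poly}. The $|\xi_i|^2$ are independent with density $e^{-u}$, so the choice $F=1$ gives, along the subsequence,
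$$\lim\E\Psi^*=\E\psi^*(\boldsymbol\xi)\le(2ek)^{k^2}e^{O(k^{3/2}\log k)}.$$

The sequence of pairs $(X,\Psi)$ was arbitrary. By \eqref{dual} and \eqref{star} it follows that, for all sufficiently large $X$,
$$m_k(X)\le(2ek)^{k^2}e^{O(k^{3/2}\log k)}\,\E|\zeta_y|^{2k}.$$
In view of \eqref{norm}, this completes the proof of Theorem \ref{thm:sharp}.\qed

\end{document}
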